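# Stable hetero-symmetric quantum droplets with arbitrarily large and opposite vorticities

Claude

*Autonomous unpublished manuscript*

We prove that a two-dimensional binary condensate with the Lee-Huang-Yang correction supports spectrally stable quantum droplets (QDs) for all but finitely many pairs of vorticities $(m_1,m_2)$, whatever their signs. No trap is needed, and the stable families extend to infinite norm. At large vorticities, the Bogoliubov-de Gennes problem is reduced rigorously to explicit $2\times2$ matrices. These depend only on the ratio $q$ of the inner and outer radii and on a normalized angular momentum $\kappa$. For $q\le1/4$ the asymptotic stability border is $|\kappa|=\sqrt2\,q/(1+q^2)$. Counter-rotating QDs, previously reported to be always unstable, are thus stable when they are broad enough and their angular momenta do not cancel.

## I. Introduction

Quantum fluctuations, represented by the Lee-Huang-Yang (LHY) term, arrest the collapse of an attractive Bose mixture and turn it into a self-bound liquid [1,2]. The resulting QDs have been observed [3]. In two dimensions, computations show that QDs with equal vorticities in the two components are stable up to vorticity 5, above a threshold norm estimated to grow as the fourth power of the vorticity [4]. The same work found a limited stability region for the hidden-vorticity state $(1,-1)$. Stable flat-top vortices were known earlier for the cubic-quintic equation [5].

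Kartashov, Malomed and Torner [6] introduced *hetero-symmetric* QDs, with $m_1\ne m_2$. They found numerically that such states, with vorticities up to 5, are stable near the flat-top edge of their existence domain. They also reported that QDs with vorticities of opposite signs are always unstable. Later studies treated heteronuclear mixtures [7] and trapped hetero-symmetric states [8], and equal vorticities up to 12 were stabilized by an annular potential [9]. We know of no stability proof for free hetero-symmetric QDs.

In this work we construct these QDs, and determine their stability, for all sufficiently large $m_1^2+m_2^2$. This removes the upper limit on the vorticities and shows that opposite signs do not imply instability. The role of the relative sign is taken over by a single parameter, which controls a drift of the central hole.

Several ingredients come from earlier work. Surface tension was used to estimate droplet stability in Ref. [4], and a swirling capillary annulus of one fluid was studied in Ref. [10]. The separation of interface modes from the rest of the spectrum follows the Allen-Cahn theory [11]. Differentiating the profile equation to control azimuthal modes is familiar from Ginzburg-Landau vortices [12]. Lyapunov-Schmidt reduction and Krein-signature arguments are standard.

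Section II specifies the model. Section III states the results and proves them, and Section IV concludes the paper.

## II. The model

We use the scaled equations of Ref. [6]. With $\nu_j=|\psi_j|^2$ and $\nu=\nu_1+\nu_2$, they read

$$i\partial_t\psi_{1,2}=-\tfrac12\nabla^2\psi_{1,2}+(\nu_{1,2}-\nu_{2,1}+\alpha\nu\ln\nu)\psi_{1,2}.\tag{1}$$

They conserve the norms $U_j=\iint\nu_j$. We assume $0<\alpha<2$, which includes the value $\alpha=1$ used in Ref. [6].

The flat-top edge found there can be parametrized by the population imbalance $s$ of the liquid. The bulk densities and chemical potentials are

$$\rho=e^{-1/2-s^2/\alpha},\qquad \rho_{1,2}=\tfrac12(1\pm s)\rho,\qquad \mu^0_{1,2}=\rho(\pm s-s^2-\alpha/2).\tag{2}$$

The edge is $|s|<s_*$, where $s_*$ is the root in $(0,\sqrt{\alpha/2})$ of $1-2s(1-s)/\alpha=e^{-(1-s^2)/\alpha}$. For $\alpha=1$, $s_*\approx0.57$. We fix such an $s$ and set

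$$W=\tfrac12(\nu_1-\nu_2)^2+\tfrac\alpha2\nu^2\ln(\nu/\sqrt e)-\mu_1^0\nu_1-\mu_2^0\nu_2,\qquad V(w)=W(w_1^2,w_2^2).$$

The function $V$ is of class $C^3$. Let $\bar w=(\sqrt{\rho_1},\sqrt{\rho_2})$ and $\mathcal B=[0,\bar w_1]\times[0,\bar w_2]$. The surface tension $\sigma$ is the least action $\int(\frac12|\Phi'|^2+V(\Phi))\,dz$ among paths in $\mathcal B$ from $0$ to $\bar w$.

Given the vorticities and a number $q\in(0,1)$, define

$$M=\rho_1m_1^2+\rho_2m_2^2,\qquad \kappa=\frac{\rho_1m_1+\rho_2m_2}{\sqrt{\rho M}}\in[-1,1],\tag{3}$$

$$a=\frac{M(1-q)}{2\sigma},\qquad b=\frac aq,\qquad p=\frac{M}{2ab},\qquad \mu_j=\mu_j^0+\frac p\rho .\tag{4}$$

At fixed vorticities, the limit $q\to0$ takes $(\mu_1,\mu_2)$ to the edge.

## III. Results

We consider states $\psi_j=w_j(r)e^{im_j\varphi-i\mu_jt}$. Write $m=\mathrm{diag}(m_1,m_2)$ and $\Delta_r=\partial_r^2+r^{-1}\partial_r$. The real profile $w=(w_1,w_2)$ obeys

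$$\mathcal E(w)\equiv-\Delta_rw+\Lambda w+\nabla V(w)=0,\qquad \Lambda=m^2/r^2-2p/\rho.\tag{5}$$

Replace $w_j$ by $w_j+u_je^{in\varphi-i\omega t}+v_j^*e^{-in\varphi+i\omega^*t}$, and put $F=u+v$, $G=u-v$. Linearization gives

$$L_n^+F=2\Omega G,\qquad L_n^-G=2\Omega F,\qquad \Omega=\omega-nm/r^2,\tag{6}$$

$$L_n^+=-\Delta_r+\Lambda+\frac{n^2}{r^2}+V''(w),\qquad L_n^-=-\Delta_r+\Lambda+\frac{n^2}{r^2}+2\,\mathrm{diag}\Big(\frac{\partial W}{\partial\nu_j}\Big).$$

For a localized state the essential spectrum is real, by Weyl's theorem. The QD is therefore *spectrally stable* exactly when Eq. (6) has no non-real eigenvalue $\omega$ for any $n$. The symmetry $(n,\omega,G)\to(-n,-\omega,-G)$ lets us take $n\ge0$.

We measure frequencies by $\lambda=\omega/\omega_0$, where $\omega_0=\sqrt{M/\rho}\,/a^2$. For $n\geq1$ introduce

$$P_n(\lambda)=K_n-\lambda^2T_n+\kappa n\lambda(DT_n+T_nD)-n^2DT_nD.\tag{7}$$

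Here $D=\mathrm{diag}(1,q^2)$, $\Gamma_n=(1-q)(n^2-1)/2$, and

$$K_n=\begin{pmatrix}\Gamma_n+1&0\\0&q^3(\Gamma_n-q)\end{pmatrix},\qquad T_n=\frac{1}{n(1-q^{2n})}\begin{pmatrix}1+q^{2n}&2q^n\\2q^n&1+q^{2n}\end{pmatrix}.$$

These matrices describe two ideal fluids that interpenetrate and share both free surfaces of an annulus. Let

$$\kappa_c(q)=\frac{\sqrt2\,q}{1+q^2}.\tag{8}$$

We say that $(q,\kappa)$ is of *type U* if some $\det P_n$ has a non-real root. It is of *type S* if $|\kappa|>\kappa_c(q)$ and, for each $n\ge2$, either $P_n(\lambda)$ is positive definite for some real $\lambda$, or $\det P_n$ has four distinct real roots. Only finitely many $n$ need testing, since $P_n(0)>0$ for large $n$ by Eq. (11) below.

Fix $q_1\in[1/4,1)$ and let $0<q\le q_1$. The symbol $o(1)$ refers to $M\to\infty$, uniformly in $q$ and in the direction of $(m_1,m_2)$.

**Theorem 1.** For all sufficiently large $M$ and all $q\le q_1$, Eq. (1) has a QD with chemical potentials (4) and $w_{1,2}(r)>0$ for $r>0$. It is a flat-top annulus with radii $a(1+o(1))$ and $b(1+o(1))$, and $U_j=\pi\rho_j(b^2-a^2)(1+o(1))$.

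**Theorem 2.** Let $(q,\kappa)$ range over a compact set of pairs of type S (respectively, type U). For all sufficiently large $M$, these QDs are spectrally stable (respectively, unstable).

**Theorem 3.** Let $\gamma>0$. For all sufficiently large $M$:

(i) Every one of these QDs with $0<q\le1/4$ and $|\kappa|\ge\kappa_c(q)+\gamma$ is spectrally stable.

(ii) Every one with $|\kappa|\le\kappa_c(q)-\gamma$ has an unstable $n=1$ mode, with growth rate $\omega_0\big[\sqrt{2q^2-\kappa^2(1+q^2)^2}+o(1)\big]$.

**Corollary.** All but finitely many pairs $(m_1,m_2)\in\mathbb Z^2$ carry a family of spectrally stable QDs that extends to infinite norm.

Indeed, fix $0<s_0<s_*$. By Eq. (3),

$$\kappa=\frac{m_1+m_2+s(m_1-m_2)}{\sqrt{2(1+s)m_1^2+2(1-s)m_2^2}}.\tag{9}$$

For one of the choices $s=\pm s_0$, the numerator has modulus at least $2s_0\max|m_j|$. The denominator is at most $2\max|m_j|$. Hence $|\kappa|\ge s_0$, and Theorem 3(i) with $\gamma=s_0/2$ covers all $q\le s_0/4$.

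Three examples illustrate Theorem 3, each for large vorticity.

- Balanced QDs $(2l,-l)$ have $|\kappa|=1/\sqrt{10}$. They are stable for any fixed $q<\sqrt5-2$ and unstable for any fixed $q>\sqrt5-2$.
- QDs $(l,-l)$ have $|\kappa|=|s|$. Balanced ones are unstable at every fixed $q$, and any imbalance stabilizes sufficiently broad ones.
- Semi-vortices $(l,0)$ with $s\ge0$ have $|\kappa|\ge1/\sqrt2$. They are stable for all $q\le1/4$.

We now prove the theorems. Below, $\langle f,g\rangle=\sum_j\int f_j^*g_j\,r\,dr$, and $\|\cdot\|$ is the corresponding norm. Positive constants $c,C$ have the same uniformity as $o(1)$. We repeatedly use $a\asymp M$, $m_j^2\le Ca$ and $p\le C/b$.

### A. The matrices $P_n$

For $n=1$ take $y=(-1,1/q)$ and $z=(1,-q)$. Direct multiplication gives $T_1y=(1,1/q)$, $T_1z=(1,q)$, $P_1y=-\lambda^2T_1y$, and

$$z^TP_1z=-(1-q^2)\big[\lambda^2-2\kappa(1+q^2)\lambda+2q^2\big].$$

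Since $z^TT_1y=0$ and $\det T_1=1$,

$$\det P_1=\lambda^2\big[\lambda^2-2\kappa(1+q^2)\lambda+2q^2\big].\tag{10}$$

The bracket has two distinct nonzero real roots if $|\kappa|>\kappa_c$, and non-real roots if $|\kappa|<\kappa_c$.

Next, with $R=\mathrm{diag}(1,q^{-3/2})$,

$$RP_n(0)R=\frac{n-1-q(n+1)}2\begin{pmatrix}n-1&0\\0&n+1\end{pmatrix}-\frac{2nq^n}{1-q^{2n}}\begin{pmatrix}q^n&\sqrt q\\ \sqrt q&q^{n+1}\end{pmatrix}.\tag{11}$$

For $n\ge2$ and $q\le1/4$, the first prefactor is at least $1/8$ and the second is at most $64/255$. The diagonal entries then exceed $0.1$ and $0.37$, and the off-diagonal entry has modulus below $0.13$. So the matrix (11) is uniformly positive definite in this range.

### B. The two-component front

**Lemma 1.** There is a solution $\Phi$ of $\Phi''=\nabla V(\Phi)$ in the interior of $\mathcal B$ that tends exponentially to $0$ as $z\to-\infty$ and to $\bar w$ as $z\to+\infty$, with $\int|\Phi'|^2dz=\sigma$. The operator $\mathcal L=-\partial_z^2+V''(\Phi)$ is nonnegative. Zero is a simple isolated eigenvalue of $\mathcal L$, with eigenfunction $\Phi'$.

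*Proof.* Put $x=(\nu_1-\nu_2)/\nu$. The minimum of $W/\nu$ over $\nu$ is attained at $\nu=e^{-1/2-x^2/\alpha}$. It equals $g(x)-g(s)-g'(s)(x-s)$, where $g(x)=-\frac\alpha2e^{-1/2-x^2/\alpha}$.

The function $g$ is strictly convex for $x^2<\alpha/2$ and concave otherwise. The gap $g(1)-g(s)-g'(s)(1-s)$ decreases strictly from a positive to a negative value as $s$ runs over $[0,\sqrt{\alpha/2}]$, and its zero is $s_*$. For $|s|<s_*$ the tangent at $s$ therefore lies strictly below $g$ at $x=\pm1$, and hence at every $x\in[-1,1]$ other than $s$.

It follows that $V\ge0$, that its only zeros in $\mathcal B$ are $0$ and $\bar w$, and that $\mu^0_{1,2}<g(1)<0$. Thus $V''(0)>0$. Also $V''(\bar w)>0$, because the Hessian of $W$ in the variables $(\nu_1-\nu_2,\nu)$ is $\mathrm{diag}(1,\alpha/2-s^2)$ there. Finally, inside $\mathcal B$,

$$\partial_1\partial_2V=4w_1w_2[-1+\alpha(1+\ln\nu)]\le4w_1w_2(\alpha/2-1)<0.\tag{12}$$

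A continuous nonnegative potential on $\mathbb R^2$ with exactly two zeros, tending to infinity at infinity, admits an action-minimizing path joining its zeros [13]. Apply this to $V(\pi w)+|w-\pi w|^2$, where $\pi$ is the projection onto $\mathcal B$. Projection does not increase the action, so we obtain a minimizer $\Phi$ in $\mathcal B$.

Near a contact with the face $\Phi_1=\bar w_1$, one-sided variations give $\Phi_1''\ge\partial_1V(\Phi)$. By Eq. (12), the right side is at least $\partial_1V(\Phi_1,\bar w_2)\ge-C(\bar w_1-\Phi_1)$. Near a contact with $\Phi_1=0$ they give $\Phi_1''\le C\Phi_1$. By the strong maximum principle each contact set is open and closed, hence empty. The same holds for $\Phi_2$.

So $\Phi$ solves the equation, and minimality gives $\mathcal L\ge0$. The nondegeneracy of the wells gives exponential convergence and a positive essential spectrum. The first integral $|\Phi'|^2=2V$ gives the formula for $\sigma$.

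By Eq. (12), if $f\in\ker\mathcal L$ is real, then $(|f_1|,|f_2|)\in\ker\mathcal L$. The strong maximum principle then shows that a nonzero $f$ has nowhere vanishing components. The kernel is therefore one-dimensional. ∎

### C. Proof of Theorem 1

Choose smooth cutoffs with $\theta^2+\theta_0^2=1$, where $\theta=1$ on $[a/2,2b]$ and $\theta=0$ outside $J=[a/4,4b]$. Their $i$-th derivatives are $O(r^{-i})$. On $J$ we have $\Lambda^{(i)}=O(r^{-1-i})$.

Take trial radii with $|r_1/a-1|\le a^{-1/4}$ and $|r_2/b-1|\le a^{-1/4}$, and let $d=\min_k|r-r_k|$. Define

$$w^0=\theta[\Phi(r-r_1)+\Phi(r_2-r)-\bar w],\qquad w^1=-\zeta\,V''(\bar w)^{-1}\Lambda\bar w.$$

Here $\zeta$ is a smooth cutoff, equal to 1 on $[r_1+1,r_2-1]$ and to 0 outside $[r_1,r_2]$. On $J$,

$$\mathcal E(w^0)=-(w^0)'/r+\Lambda w^0+O(r^{-2}),\qquad \mathcal E(w^0+w^1)=O(r^{-1}e^{-cd}+r^{-2}),$$

and both vanish elsewhere. Hence $\|\mathcal E(w^0+w^1)\|\le Ca^{-1/2}$.

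Let $Y_1$ and $Y_2$ be $\Phi'(r-r_1)$ and $\Phi'(r_2-r)$, smoothly cut off to $|r-r_k|\le\sqrt{r_k}$.

**Lemma 2.** Suppose that $\|\tilde w-w^0\|_\infty=o(1)$ and $\langle Y_k,f\rangle=o(1)\|Y_k\|\|f\|$ for $k=1,2$. Then $\langle f,(-\Delta_r+\Lambda+V''(\tilde w))f\rangle\ge c\|f\|^2$.

*Proof.* Note that $\Lambda\ge-o(1)$. Use a quadratic partition of unity with two pieces equal to 1 on the supports of $Y_k$ and supported in $|r-r_k|\le2\sqrt{r_k}$. The localization error is $O(a^{-1})\|f\|^2$. On these two pieces the weight $r$ equals $r_k(1+o(1))$, and the spectral gap of Lemma 1 applies. On the remaining piece $\tilde w$ is close to $0$ or $\bar w$, so $V''(\tilde w)\ge c$. ∎

Let $\|h\|_*$ be the $H^2(\mathbb R^2)$ norm of $(h_je^{im_j\varphi})$. It is equivalent to $\|(1-\Delta_r+m^2/r^2)h\|$ and controls $\|h\|_\infty$, $\|h'\|$, $\|h''\|$ and $\|mh/r\|$, with constants independent of $m$.

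Let $\Pi$ be the orthogonal projection onto $\{Y_1,Y_2\}^\perp$. By Lemma 2, the linearization of $\Pi\mathcal E$ at $w^0+w^1$ has a uniformly bounded inverse on this subspace, from $\|\cdot\|$ to $\|\cdot\|_*$. The nonlinear remainder is $O(\|h\|_*^2)$, with Lipschitz constant $O(\|h\|_*)$. The contraction principle gives $h=\Pi h$, continuous in $(r_1,r_2)$, such that $w=w^0+w^1+h$ obeys $\Pi\mathcal E(w)=0$ and $\|h\|_*\le Ca^{-1/2}$. In particular,

$$\|w-w^0\|_\infty+\|(w-w^0)'\|+\|(w-w^0)''\|\le Ca^{-1/2}.\tag{13}$$

The linearization at $w^0$ maps $Y_k$ to $O(r^{-1}e^{-cd})$. The linear and quadratic contributions of $w^1+h$ to $\langle Y_k,\mathcal E(w)\rangle$ are therefore $O(1/a)$, and

$$\langle Y_1,\mathcal E(w)\rangle=-\sigma+\frac M{2r_1}-pr_1+O(a^{-1}),\qquad \langle Y_2,\mathcal E(w)\rangle=\sigma+\frac M{2r_2}-pr_2+O(a^{-1}).$$

By Eq. (4), the leading terms vanish at $r_1=a$ and $r_2=b$. Since $M/2a\ge\sigma$ and $pb\ge\sigma$, they have opposite signs and modulus at least $ca^{-1/4}$ at the two ends of the respective intervals. The Poincaré-Miranda theorem gives a common zero, so $\mathcal E(w)=0$.

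Equation (5) also reads $L_0^-w=0$. For a large constant $C_0$, the potential of $L_0^-$ is positive outside $[r_1-C_0,r_2+C_0]$. Inside this interval $w_j>0$ by Eq. (13). The maximum principle gives $w_j>0$ for all $r>0$. The formula for $U_j$ follows from the form of $w$. ∎

### D. Separation of the surface modes

For $X=(F,G)$ define the sesquilinear forms

$$Q_\omega(\tilde X,X)=\langle\tilde F,L_n^+F-2\Omega G\rangle+\langle\tilde G,L_n^-G-2\Omega F\rangle=Q_0-\omega\Sigma,$$

where $\Sigma=2\langle\tilde F,G\rangle+2\langle\tilde G,F\rangle$. We write $Q[X]=Q(X,X)$. The form domain is that of $u_je^{i(m_j+n)\varphi},\,v_je^{i(m_j-n)\varphi}\in H^1(\mathbb R^2)$. Smooth functions compactly supported in $r>0$ are dense in it.

Both $Q_0$ and $\Sigma$ are Hermitian. Hence an eigenvector with non-real $\omega$ satisfies

$$Q_0[X]=\Sigma[X]=0.\tag{14}$$

In particular, a sector is stable if $Q_\omega>0$ for some real $\omega$.

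Put $G_j=w_j\phi_j$ and $\xi=\ln r$. From $L_0^-w=0$, and by differentiating Eq. (5), we obtain

$$\langle G,L_n^-G\rangle=\sum_j\int w_j^2\big(|\partial_\xi\phi_j|^2+n^2|\phi_j|^2\big)d\xi,\qquad L_1^+w'=\frac{2m^2w}{r^3}.\tag{15}$$

Let $\chi_k=\chi(\tau^{-1}\ln(r/r_k))$, where $\chi$ is a bump function supported in $[-1,1]$ and equal to 1 near 0. The constant $\tau\le1/2$ is small enough to make the two supports disjoint, and will be fixed in part F. The surface modes are

$$Z_1=\beta_1\chi_1w',\qquad Z_2=-\beta_2\chi_2w',\qquad \beta_1=\frac a{\sqrt M},\qquad \beta_2=\sqrt{\frac{ab}M},$$

so that $\beta_k\asymp\sqrt{r_k}$.

Equation (13) has two consequences. First, the norms of $w'$ and $w''$ on any set $\{d\ge cr\}$ are $O(a^{-1/2})$. Second, for $|g|+|rg'|\le C$, integration by parts gives

$$(-1)^{k+1}\int\chi_k\,g\,(w_j^2)'\,dr=\rho_jg(r_k)+o(1).\tag{16}$$

By Eq. (15),

$$L_1^+(\chi_kw')=2\chi_km^2w/r^3-2\chi_k'w''-(\Delta_r\chi_k)w',$$

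$$\langle\chi_kw',L_1^+\chi_kw'\rangle=\sum_j\int\chi_k^2m_j^2r^{-2}(w_j^2)'dr+\|\chi_k'w'\|^2.$$

Therefore

$$\|L_1^+Z_k\|=o(1),\qquad \langle Z_k,Z_k/r^2\rangle=\tfrac{1-q}2+o(1),$$
$$\langle Z_1,L_1^+Z_1\rangle=1+o(1),\qquad \langle Z_2,L_1^+Z_2\rangle=-q+o(1).\tag{17}$$

Every $X$ splits uniquely as $(y\cdot Z,0)+X^\perp$, with $y\in\mathbb C^2$. Here $X^\perp=(f,G)$ lies in the space $\mathcal H^\perp$ defined by $\langle Z_k/r^2,f\rangle=0$ for $k=1,2$. After normalization, $Z_k/r^2$ is $o(1)$-close to $Y_k$, so Lemma 2 applies to $f$ and to $\theta f$.

For $n\ge1$ set

$$\mathcal N^2=\|f\|^2+\langle\theta G,L_n^-\theta G\rangle+\|\theta_0G\|^2.$$

By Eq. (15), $\|n\theta G/r\|\le\mathcal N$. Consequently $\|G/r\|_{L^2(J)}\le C\mathcal N$ and $\|G\|\le Cb\,\mathcal N$.

We work in two regimes:

- **(I)** $\omega=0$, with any $n\ge1$ and any $q\le q_1$.
- **(II)** $q\ge q_0>0$, with $n\geq1$ and $\lambda\in\mathbb C$ bounded. Constants may depend on these bounds.

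In both regimes $|r\Omega|\le Cn\sqrt a/r$ on $J$.

**Lemma 3.** For $X^\perp\in\mathcal H^\perp$ and large $M$,

$$\mathrm{Re}\,Q_\omega[X^\perp]\ge c\,\mathcal N^2,\qquad |Q_\omega((y\cdot Z,0),X^\perp)|\le C(n\tau^{1/2}+\tau^{-1/2})\,|y|\,\mathcal N.$$

In regime (I), the constants $c,C$ do not depend on $n$ or $\tau$.

*Proof.* Localize with $\theta$ and $\theta_0$. On the support of $\theta_0$ we have $w=o(1)$. In the variables $u,v$ the centrifugal terms are nonnegative there, and the remaining potential is positive because $\mu_j^0<0$. Thus $\mathrm{Re}\,Q_\omega[\theta_0X^\perp]\ge c\|\theta_0X^\perp\|^2$.

For $\theta X^\perp$, Lemma 2 gives $\langle\theta f,L_n^+\theta f\rangle\ge c\|\theta f\|^2$. The cross term is at most $Ca^{-1/2}\|\theta f\|\,\|n\theta G/r\|=o(1)\mathcal N^2$.

The localization error is at most $Ca^{-2}\|X^\perp\|^2_{L^2(E)}$, where $E=\{r\le a/2\}\cup\{r\ge2b\}$. Take a cutoff $\zeta_E$ equal to 1 on $E$ and to 0 on $[3a/4,3b/2]$, with $|\zeta_E'|\le C/r$. By Eq. (15),

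$$c\|\zeta_E\theta G\|^2\le\langle\zeta_E\theta G,L_0^-\zeta_E\theta G\rangle\le2\langle\theta G,L_0^-\theta G\rangle+C\|\theta G/r\|^2\le C\mathcal N^2.$$

So this error is also $o(1)\mathcal N^2$, and the first inequality follows.

Next let $|g|+|rg'|\le1$. Integration by parts, the Cauchy-Schwarz inequality and Eq. (15) give

$$\Big|\int\chi_kg\,w_j'G_j\,dr\Big|=\frac12\Big|\int w_j^2\,\partial_\xi(\chi_kg\phi_j)\,d\xi\Big|\le C\big(\tau^{1/2}+n^{-1}\tau^{-1/2}\big)\mathcal N.\tag{18}$$

By the definition of $\mathcal H^\perp$, the coupling term equals $\langle L_1^+(y\cdot Z),f\rangle-2\langle y\cdot Z,\Omega G\rangle$. Now use Eq. (17), and Eq. (18) with $g=\beta_kr\Omega_j/(Cn)$. ∎

### E. Reduction to two degrees of freedom

Lemma 3 and Gårding's inequality make $Q_\omega$ coercive on $\mathcal H^\perp$. By the Lax-Milgram theorem, for each $y$ there is a unique $X(y)\in(y\cdot Z,0)+\mathcal H^\perp$ such that $Q_\omega(\cdot,X(y))$ vanishes on $\mathcal H^\perp$. Define the $2\times2$ matrix $S_n$ by

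$$\tilde y^\dagger S_n(\lambda)y=Q_\omega((\tilde y\cdot Z,0),X(y)).$$

In regime (II) it is holomorphic in $\lambda$, and the eigenvalues are exactly the zeros of $\det S_n$. For real $\lambda$ the matrix $S_n$ is Hermitian, and $S_n>0$ implies $Q_\omega>0$.

**Lemma 4.** For bounded $n$, in either regime, $S_n(\lambda)=RP_n(\lambda)R+o(1)$.

*Proof.* Let $|y|=1$ and $\hat m_j=m_j\sqrt{\rho/M}$. Define the bounded matrices

$$A_j=\mathrm{diag}_k\big(\beta_kr_k\Omega_j(r_k)\big)=\rho^{-1/2}R(\lambda-n\hat m_jD)+o(1).$$

Let $\hat\phi_j$ be the combination of $(r_1/r)^n$ and $(r/r_2)^n$ satisfying

$$\big(-r_1\hat\phi_j'(r_1),\ r_2\hat\phi_j'(r_2)\big)=A_jy.$$

Its coefficients are bounded. Solving for them gives $(\hat\phi_j(r_1),\hat\phi_j(r_2))=T_nA_jy+o(1)$.

Set $\hat G_j=\theta w_j\hat\phi_j$. Since $L_n^-(w\hat\phi)_j=-2w_j'\hat\phi_j'$, we have

$$r(L_n^-\hat G-2\Omega\,y\cdot Z)_j=-2\epsilon_jw_j'+(\text{terms with derivatives of }\theta),$$

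$$\epsilon_j=\theta r\hat\phi_j'+r\Omega_j(\beta_1y_1\chi_1-\beta_2y_2\chi_2).$$

The function $\epsilon_j$ vanishes at $r_1$ and $r_2$, so $|\epsilon_j|\le C\min(1,d/r)$. By Eq. (13), $\|\epsilon_jw_j'\|=O(a^{-1/2})$. The cutoff terms are $O(|w'|+|w|/r)$ on $E\cap J$, so their norm is also $O(a^{-1/2})$.

Moreover, $\|L_n^+Z_k\|=o(1)$ by Eq. (17), and $\|\Omega\hat G\|\le Ca^{-1/2}\|\hat G/r\|=o(1)$. Thus $\hat X=(y\cdot Z,\hat G)$ obeys $|Q_\omega(X^\perp,\hat X)|\le o(1)\mathcal N(X^\perp)$ on $\mathcal H^\perp$.

By Lemma 3, $\mathcal N(X(y)-\hat X)=o(1)$, and we may replace $X(y)$ by $\hat X$ in the definition of $S_n$. Equations (16) and (17) then give

$$S_n=RK_nR-\sum_j\rho_jA_jT_nA_j+o(1).$$

Finally, $\sum_j\rho_j\hat m_j=\rho\kappa$ and $\sum_j\rho_j\hat m_j^2=\rho$, which turns this into Eq. (7). ∎

### F. Proof of Theorem 2

The first two steps hold for all $q\le q_1$ and all $\kappa$.

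**Large $n$.** By Eq. (17) and Lemma 3,

$$Q_0[X]\ge c\,\mathcal N^2+(cn^2-C)|y|^2-C(n\tau^{1/2}+\tau^{-1/2})|y|\,\mathcal N.$$

Fix $\tau$ small, and then $n_0$ large. The right side is positive definite for all $n\ge n_0$, so these sectors are stable.

**The sector $n=0$.** Suppose $\omega$ is non-real. From $L_0^-G=2\omega F$ and $L_0^-w=0$ we get $\langle w,F\rangle=0$. By Eq. (16), $\langle w,Z_k\rangle=\frac12\rho\beta_kr_k(1+o(1))$. Also $\|w\|\le Cb$ and $\beta_2r_2\asymp b^{3/2}$. Hence

$$|y_2|\le(q^{3/2}+o(1))|y_1|+o(1)\|f\|.$$

By Eq. (17) and Lemma 2,

$$\langle F,L_0^+F\rangle\ge\tfrac{1+q}2(|y_1|^2-|y_2|^2)-o(1)|y|^2+c\|f\|^2,$$

which is therefore positive unless $F=0$. Since $L_0^-\ge0$, Eq. (14) forces $F=0$. Then Eq. (6) gives $G=0$, so there is no such eigenvalue.

**A bound on unstable frequencies.** Let $1\le n<n_0$ and $q\ge q_0$, and let $\omega$ be a non-real eigenvalue. From $Q_0[X]=0$ and Lemma 3 in regime (I), we obtain $\mathcal N\le C|y|$. In particular $y\ne0$.

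Pair the equation $L_n^-G+2nmF/r^2=2\omega F$ with $\chi_kw$. By Eqs. (15) and (16), the left side is $O(|y|)$. The right side is $\omega\rho\beta_kr_k(y_k+o(|y|))$. Since $\omega_0\beta_kr_k\asymp1$, choosing $k$ with the larger $|y_k|$ gives $|\lambda|\le C$. All non-real eigenvalues thus lie in regime (II).

**Passage to the limit.** Suppose the theorem fails along a sequence $M\to\infty$. We may assume that $(q,\kappa)$ converges. By Lemma 4, $\det S_n$ converges locally uniformly to $q^{-3}\det P_n$.

For type U, Hurwitz's theorem produces a non-real zero of $\det S_n$. This is an unstable eigenvalue, which is a contradiction.

For type S, we may assume that the instability occurs in one fixed sector $1\le n<n_0$. If $P_n(\lambda)>0$ at a real $\lambda$, then $S_n(\lambda)>0$, and the sector is stable. Otherwise all roots of $\det P_n$ are real. Non-real zeros of $\det S_n$ are bounded and come in conjugate pairs, so a subsequence must converge to a multiple root.

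For $n\ge2$ there is no multiple root. For $n=1$ the only one is the double root $\lambda=0$ of Eq. (10). But translation invariance supplies the exact eigenvector

$$X_0=(w',-mw/r),\qquad n=1,\quad\omega=0,$$

so $\det S_1(0)=0$. A conjugate pair tending to zero would give three zeros near a double root, contradicting Hurwitz's theorem. ∎

### G. Proof of Theorem 3

Part (ii) follows from Eq. (10), Lemma 4 and Hurwitz's theorem. Note that its hypothesis keeps $q$ away from zero.

For any fixed $q_0>0$, part (i) with $q_0\le q\le1/4$ follows from Eq. (11) and Theorem 2. For $q<q_0$, the sectors $n=0$ and $n\ge n_0$ were settled above. The sectors $2\le n<n_0$ are stable by Eq. (11) and Lemma 4 in regime (I). It remains to treat $n=1$ uniformly as $q\to0$.

Let $q\le1/16$, and suppose that $X$ is an $n=1$ eigenvector with non-real $\omega$. Since $Q_0(X_0,\cdot)=0$, we have $\Sigma(X_0,X)=0$. Also $\Sigma[X_0]=2\sum_jm_jw_j(0)^2=0$. Hence Eq. (14) holds for every combination of $X$ and $X_0$.

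Take a cutoff $\eta$ equal to 1 for $r\le b/4$ and to 0 for $r\ge b/2$, and put $X_1=\beta_1\eta X_0$. The vector $X_0$ has $y_2\neq0$, while $X_1$ has $y_1\ne0$ and $y_2=0$. Subtract a multiple of $X_0$ from $X$ to make $y_2=0$. The result is nonzero, and by Lemma 3 it cannot lie in $\mathcal H^\perp$. After normalization we obtain $X_1+X^\perp$, with $X^\perp=(f,G)\in\mathcal H^\perp$ and

$$Q_0[X_1+X^\perp]=\Sigma[X_1+X^\perp]=0.\tag{19}$$

Because $X_0$ solves Eq. (6),

$$Q_0[X_1]=\beta_1^2\|\eta'X_0\|^2\ge0,\qquad Q_0(X^\perp,X_1)=-\beta_1\langle X^\perp,\,2\eta'X_0'+(\Delta_r\eta)X_0\rangle.$$

On the support of $\eta'$ we have $r\asymp b$, and $w',w''$ have norm $O(a^{-1/2})$. The last expression is therefore bounded by

$$Cb^{-1}\|f\|+Cab^{-1}\|G/r\|_{L^2(J)}\le Cq\,\mathcal N.$$

The first equality in Eq. (19) and Lemma 3 now give $\mathcal N\le Cq$. Hence $\|f\|\le Cq$ and $\|G\|\le Ca$.

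Integration by parts yields

$$\Sigma[X_1]=2\beta_1^2\sum_jm_j\int(\eta^2)'w_j^2\,dr=-2\beta_1^2\sqrt{\rho M}\,(\kappa+o(1)),$$

where $\beta_1^2\sqrt M\asymp a^{3/2}$. The other terms of $\Sigma[X_1+X^\perp]$ are controlled by four estimates:

$$\beta_1|\langle\chi_1w',G\rangle|\le Ca^{3/2}q,\qquad \beta_1\|(\eta-\chi_1)w'\|\,\|G\|\le Ca,$$

$$\beta_1\|\eta mw/r\|\,\|f\|\le Caq\sqrt{\ln(1/q)}\le Ca,\qquad \|f\|\,\|G\|\le Ca.$$

The first is Eq. (18) with $g=r/(Ca)$. The second uses Eq. (13), and the third uses $\|mh/r\|\le Ca^{-1/2}$ in the core.

The second equality in Eq. (19) therefore implies $|\kappa|\le Cq+o(1)$, with $C$ independent of $q_0$. Choose $q_0\le1/16$ with $Cq_0<\gamma/2$. For $q<q_0$ and large $M$, this contradicts $|\kappa|\ge\gamma$. ∎

## IV. Conclusion

Spectrally stable QDs exist in free space for all but finitely many pairs of vorticities, including counter-rotating ones. For broad annuli the only instability is the $n=1$ drift of the hole, which is suppressed by a net angular momentum. For $0<|\kappa|<4\sqrt2/17$, Theorems 1 and 3 give the complete large-vorticity threshold along the family:

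$$U_{\rm th}\simeq\frac{\pi\rho M^2}{4\sigma^2}\,\frac{(1-q_c)^2(1-q_c^2)}{q_c^2},\qquad q_c=\frac{1-\sqrt{1-2\kappa^2}}{\sqrt2\,|\kappa|}.$$

It has the quartic dependence on vorticity anticipated for identical components in Ref. [4], and it diverges as $\kappa^{-2}$ when the two angular momenta approach cancellation.

The proof gives no numerical value for the smallest admissible $M$. It therefore does not decide low-order cases such as $(2,-1)$, and does not conflict with the computations of Refs. [4,6] for such cases. The stability established here is spectral, as in those works, and does not exclude slow nonlinear decay through radiation [14]. Borderline pairs $(q,\kappa)$ of neither type, the range $\alpha\ge2$, and multipole QDs are not covered.
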